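# A short proof of the isomorphism theorem for tensor algebras of multivariable dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis and Ramsey proved that unital multivariable C\*-dynamical systems with completely isometrically isomorphic tensor algebras are unitarily equivalent after a conjugation. We give an elementary one-page proof, which needs the isomorphism only to be isometric. Their Möbius automorphisms and strict-contraction estimate are replaced by the observation that a nondecreasing sequence of norms tending to zero is identically zero. An appendix, not needed for this proof, extends the method to arbitrary algebra isomorphisms.

## 1. Introduction

A *system* $(A,\alpha)$ is a unital C\*-algebra $A$ with unital $*$-endomorphisms $\alpha_1,\dots,\alpha_n$. Write $\alpha(a)=\operatorname{diag}(\alpha_1(a),\dots,\alpha_n(a))$. The *tensor algebra* $\mathcal T^+(A,\alpha)$ is the universal operator algebra generated by a unital copy of $A$ and a row $v=[v_1\ \cdots\ v_n]$ satisfying
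$$v^*v=I_n,\qquad av=v\alpha(a)\quad(a\in A).$$
Let $(B,\beta)$ be a second system, with generating row $w=[w_1\ \cdots\ w_m]$. We do not assume $m=n$. Maps are applied to matrices entrywise.

The two systems are *unitarily equivalent after a conjugation* if there are a $*$-isomorphism $\gamma:A\to B$ and a unitary $u\in M_{m,n}(B)$ such that
$$\beta(\gamma(a))\,u=u\,\gamma(\alpha(a))\qquad(a\in A).\tag{1}$$
In that case universality shows that $a\mapsto\gamma(a)$, $v\mapsto wu$ defines a completely isometric isomorphism of the tensor algebras. We prove the converse.

**Theorem A.** *If $\mathcal T^+(A,\alpha)$ and $\mathcal T^+(B,\beta)$ are isometrically isomorphic, then $(A,\alpha)$ and $(B,\beta)$ are unitarily equivalent after a conjugation.*

### Previous results

Davidson and Kakariadis [2] proved this for $m=n=1$ when the endomorphisms are injective or surjective, and in several other cases.

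Building on their techniques, Kakariadis and Katsoulis showed that the matrix of first-order Fourier coefficients of an isometric isomorphism is a *right invertible* intertwiner [5, Proposition 4.3]. Whenever this matrix is invertible, polar decomposition gives (1). They proved invertibility for automorphic systems and for stably finite algebras [5, Theorems 4.4 and 5.2].

Katsoulis and Ramsey [7, Theorem 2.6] settled the case of arbitrary systems and completely isometric isomorphisms $\psi$. Theirs is the only previous proof of the general case that I know. Before the polar decomposition, it has three stages:

1. An estimate with orbit representations and Cesàro means shows that the constant term $b$ of $\psi(v)$ satisfies $\|b\|<1$.
2. An operator-valued Möbius automorphism is constructed and used to arrange $b=0$.
3. The Fourier series of the modified isomorphism and its inverse are composed, to show that their first-order matrices are mutually inverse.

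### What is new

The proof below needs none of these three stages. We divide $\psi(v)-b$ by $w$, obtaining $\psi(v)-b=wP$, and invert $P$ *over the tensor algebra* before taking its constant term. A right inverse comes from a density argument, as in [5]. The new point is that $P$ is injective, for the same reason that the unilateral shift has no eigenvalues. This requires only $\|b\|\le1$.

Sections 2 and 3 contain the whole proof of Theorem A and use no result from [2], [5] or [7].

The appendix shows that the word "isometrically" can be deleted, answering [7, Question 3.1]. For commutative coefficient algebras this was known for one variable [3], for at most three variables or spectra of dimension at most one [4], and for systems without fixed points [1]. To my knowledge the general statement is new.

## 2. Standard facts

Let $T=\mathcal T^+(A,\alpha)$, acting on a Hilbert space in its universal representation, and let $T^n$ denote the columns of length $n$ over $T$. The *polynomials*, meaning finite sums of monomials $v_{i_1}\cdots v_{i_k}a$, are dense in $T$.

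For $|z|=1$, universality gives an isometric automorphism $\zeta_z$ that fixes $A$ and sends $v$ to $zv$. The Fourier coefficient maps
$$E_k(t)=\int_{\mathbb T}z^{-k}\zeta_z(t)\,dz\qquad(k\in\mathbb Z),$$
where $dz$ is normalized Haar measure, are contractive. On a polynomial, $E_k$ picks out the terms of degree $k$. The following facts are therefore clear for polynomials and extend by density.

* **(F1)** $E_k=0$ for $k<0$. The map $E_0$ is a homomorphism onto $A$ that fixes $A$ and annihilates $v$.
* **(F2)** $E_k(at)=aE_k(t)$ and $E_{k+1}(v_it)=v_iE_k(t)$ for $a\in A$ and $t\in T$.
* **(F3)** $E_k(t)\to0$ as $k\to\infty$.

Fejér's theorem adds:

* **(F4)** If $E_k(t)=0$ for all $k\ge0$, then $t=0$.

It is also well known that *an isometric isomorphism $\psi$ of tensor algebras restricts to a $*$-isomorphism of $A$ onto $B$*. We recall the reason. Suppose $s,s^{-1}\in T$ are contractions. Then each $\zeta_z(s)$ is a unitary operator with adjoint $\zeta_z(s^{-1})$. Hence $E_k(s)^*=E_{-k}(s^{-1})=0$ for $k>0$, so $s\in A$ by (F4). Thus such elements $s$ are exactly the unitaries of $A$. It follows that $\psi$ maps the unitary group of $A$ isomorphically onto that of $B$, and unitaries span these algebras.

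## 3. Proof of Theorem A

**Lemma.** *Let $F:T\to A$ be a continuous homomorphism that fixes $A$ pointwise, and put $b=F(v)$. Then $\xi\mapsto(v-b)\xi$ maps $T^n$ injectively onto a dense subspace of $\ker F$.*

*Proof. Injectivity.* Unital homomorphisms do not increase the spectral radius $r$, so
$$\|b\|^2=r(bb^*)=r(F(vb^*))\le\|vb^*\|=\|b\|.$$
Thus $\|b\|\le1$. Suppose $v\xi=b\xi$. By (F2), $vE_k(\xi)=bE_{k+1}(\xi)$. Since $v$ is an isometry,
$$\|E_0(\xi)\|\le\|E_1(\xi)\|\le\|E_2(\xi)\|\le\cdots .$$
These norms tend to $0$ by (F3), so they all vanish. Hence $\xi=0$ by (F4).

*Density.* Let $R$ be the closure of $(v-b)T^n$. It is a right ideal contained in $\ker F$. Applying $F$ to $av=v\alpha(a)$ gives $ab=b\alpha(a)$, so
$$a(v-b)=(v-b)\alpha(a)\qquad(a\in A).\tag{2}$$
Hence $AR\subseteq R$. The identity
$$st-F(st)=(s-F(s))\,t+F(s)\,(t-F(t))$$
now shows that $\{t\in T: t-F(t)\in R\}$ is a closed subalgebra. It contains $A$ and every $v_i$, so it equals $T$. Therefore $\ker F\subseteq R$. ∎

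*Proof of Theorem A.* Use the isomorphism to identify the two tensor algebras with one Banach algebra $T$. By Section 2, this identifies $A$ and $B$ as C\*-algebras. Let $F:T\to A$ be the zeroth Fourier coefficient map belonging to $w$, so that $F(w)=0$. Put $b=F(v)$.

Apply the Lemma first to $w$. Multiplication by the row isometry $w$ is bounded below, so it is a linear homeomorphism of $T^m$ onto $\ker F$. The entries of $v-b$ lie in $\ker F$, and therefore
$$v-b=wP\qquad\text{for some }P\in M_{m,n}(T).$$
The Lemma applied to $v$ now says that $P:T^n\to T^m$ is injective and has dense range.

By density, there is $Q\in M_{n,m}(T)$ with $PQ$ close enough to $I_m$ to be invertible. Replacing $Q$ by $Q(PQ)^{-1}$, we get $PQ=I_m$. Then $P(QP-I_n)=0$, so $QP=I_n$ by injectivity. Thus $P$ is invertible, and so is $c=F(P)\in M_{m,n}(A)$.

For $a\in A$, equation (2) gives
$$w\beta(a)P=awP=wP\alpha(a).$$
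Cancel $w$ and apply $F$ to obtain $\beta(a)c=c\,\alpha(a)$. Taking adjoints shows that $c^*c$ commutes with $\alpha(A)$. Hence the unitary $u=c(c^*c)^{-1/2}$ satisfies $\beta(a)u=u\,\alpha(a)$ for all $a\in A$. This is (1). ∎

For $m=n=1$, Theorem A says that isometrically isomorphic semicrossed products come from outer conjugate systems. This is the conjecture of [2], first proved in [7, Corollary 2.7].

## Appendix. Arbitrary algebra isomorphisms

**Theorem B.** *If $\mathcal T^+(A,\alpha)$ and $\mathcal T^+(B,\beta)$ are isomorphic as complex algebras, then the systems are unitarily equivalent after a conjugation.*

The additional difficulty is that the isomorphism need not carry $A$ to $B$. We use three classical results.

**(S)** (Sinclair [9, Lemma 1.6].) Let $\psi:X\to Y$ be a linear map between Banach spaces. Let $\mathfrak S$ be the closed subspace consisting of all limits $\lim\psi(x_k)$ with $x_k\to0$. If $\psi L=R\psi$ for bounded operators $L$ on $X$ and $R$ on $Y$, then the sequence $\overline{R^k\mathfrak S}$ is eventually constant.

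**(K)** (Kaplansky [6].) An injective homomorphism of a commutative C\*-algebra into a normed algebra does not decrease norms. Consequently a bounded injective homomorphism $\eta$ on any C\*-algebra is bounded below, since $\|x\|^2\le\|\eta(x^*x)\|\le\|\eta\|\|x\|\|\eta(x)\|$.

**(O)** (Okayasu [8, §7].) For an algebra isomorphism $\rho$ between C\*-algebras, put $\rho'(y)=\rho^{-1}(y^*)^*$. Then $\rho=\rho_0|\rho|$, where $\rho_0$ is a $*$-isomorphism and $|\rho|$ is an automorphism with $|\rho|'=|\rho|$ and spectrum in $(0,\infty)$. In particular, $|\rho|$ is the principal square root of the operator $\rho'\rho$.

A *disc function* will mean a Banach-space-valued function that is continuous on the closed unit disc and holomorphic inside. Subharmonicity of $\log\|f\|$ and Fatou's lemma give the following.

**(H)** If a uniformly bounded sequence of disc functions tends to $0$ pointwise on an arc of $\mathbb T$, then it tends to $0$ at every interior point. In particular, a disc function that vanishes on an arc is zero.

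### Step 1. Continuity

This is the standard argument, as in [4]. Apply (S) to the isomorphism $\psi$, with $R$ and $L$ the left multiplications by $w_1$ and $\psi^{-1}(w_1)$. Since $R$ is an isometry, we get $\mathfrak S=w_1^k\mathfrak S$ for every $k$. By (F1), (F2) and (F4), $\mathfrak S=0$. The closed graph and open mapping theorems show that $\psi$ is bicontinuous.

Identify the two algebras with one algebra $T$ carrying two equivalent norms. The subalgebras $A$ and $B$ may differ, and each keeps its own involution. Let $E:T\to A$ and $F:T\to B$ be the zeroth Fourier coefficient maps belonging to $v$ and $w$. By the Lemma applied to $w$, there is a bounded linear map $S:T\to T^m$ with
$$t=F(t)+wS(t)\qquad(t\in T).\tag{3}$$

### Step 2. The map $F|_A:A\to B$ is bijective

Let $a$ be a positive element of the closed ideal $A\cap\ker F$ of $A$. For every $k$, the element $a=(a^{1/k})^k$ is a product of $k$ elements of $\ker F$. Its Fourier coefficients with respect to $w$ therefore vanish in all degrees below $k$, and so $a=0$. Thus $F|_A$ is injective, and likewise $E|_B$ is injective. By (K), $C=FE(B)$ is a closed subalgebra of $B$.

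We will show that the entries of $FE(w)$ lie in $C$. Since $B$ and $w$ generate $T$, it will follow that $F(A)=FE(T)=FE(B)$. Injectivity of $F|_A$ then gives $E(B)=A$, and by symmetry $F(A)=B$.

Let $\zeta_z$ be the gauge action belonging to $v$. By the maximum principle, the substitution $v\mapsto zv$ defines a contractive endomorphism $\zeta_z$ for all $|z|\le1$, and each $z\mapsto\zeta_z(t)$ is a disc function. Put
$$G_z=F\zeta_z,\qquad \eta_z=G_z|_B .$$
These homomorphisms are uniformly bounded. Moreover $G_0=FE$, $\eta_0(B)=C$ and $\eta_1=\mathrm{id}_B$.

**(a)** *On some closed arc $\Lambda\subset\mathbb T$ around $1$, the maps $\eta_z$ are invertible, with uniformly bounded inverses.*

For $y\in B$ and $|z|=1$, put $t=\zeta_{\bar z}(y)$ in (3) and apply $G_z$:
$$y=\eta_z\eta_{\bar z}(y)+G_z(w)\,G_z\big(S\zeta_{\bar z}(y)\big).$$
As $z\to1$ we have $G_z(w)\to F(w)=0$, so $\eta_z\eta_{\bar z}\to\mathrm{id}_B$ in operator norm. The same holds for $\eta_{\bar z}\eta_z$, and (a) follows.

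**(b)** *If $x\in T$ commutes with $B$, then $G_0(x)\in C$.*

For $z\in\Lambda$, the element $G_z(x)$ commutes with $\eta_z(B)=B$. By (H), applied to commutators, $G_z(x)$ lies in the centre $Z$ of $B$ for all $|z|\le1$.

In particular, each $\eta_z$ restricts to an endomorphism of $Z$. This restriction preserves adjoints, because characters do. For selfadjoint $y\in Z$, the disc function $z\mapsto\eta_z(y)$ thus has selfadjoint values, so it is constant. Hence $y=\eta_1(y)=\eta_0(y)$. This shows that $Z\subseteq C$ and proves (b).

**(c)** *The entries of $G_0(w)$ lie in $C$.*

For $z\in\Lambda$ put $d_z=\eta_z^{-1}G_z(w)\in M_{1,m}(B)$. By (a), $d_z$ depends continuously on $z$. Applying $\eta_z^{-1}G_z$ to $yw=w\beta(y)$ gives $yd_z=d_z\beta(y)$ for $y\in B$. Taking adjoints, we see that $wd_z^*$ commutes with $B$.

Choose a dense sequence $(z_j)$ in $\Lambda$ and set
$$h=\sum_j2^{-j}d_{z_j}^*d_{z_j},\qquad f_k=(I_m+kh)^{-1}\in M_m(B).$$
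Then
$$w-wf_k=k\,whf_k=k\sum_j2^{-j}(wd_{z_j}^*)(d_{z_j}f_k).$$
By (b), the entries of $G_0(w)-G_0(wf_k)$ lie in $C$.

On the other hand, $\|f_k\|\le1$ and
$$\|d_{z_j}f_k\|^2\le2^j\|f_khf_k\|\le2^j/k.$$
By density, $d_zf_k\to0$ for every $z\in\Lambda$. Hence $G_z(wf_k)=\eta_z(d_zf_k)\to0$ on $\Lambda$, and (H) gives $G_0(wf_k)\to0$. Since $C$ is closed, this proves (c) and completes Step 2.

### Step 3. An invertible intertwiner

Put $\gamma=F|_A$. Then $\gamma^{-1}F:T\to A$ is a continuous homomorphism that fixes $A$ and has kernel $wT^m$. Let $b=\gamma^{-1}F(v)$. Exactly as in Section 3, the Lemma gives $v-b=wP$ with $P$ invertible, and (2) gives $awP=wP\alpha(a)$ for $a\in A$.

By (3), $aw=w\big(\beta(\gamma(a))+S(a)w\big)$. Substitute this, cancel $w$ and apply $F$. The invertible matrix $c=F(P)$ then satisfies
$$\beta(\gamma(a))\,c=c\,\gamma(\alpha(a))\qquad(a\in A).\tag{4}$$

### Step 4. Polar decomposition

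Define an algebra isomorphism $\Gamma:M_{1+n}(A)\to M_{1+m}(B)$ by
$$\Gamma(x)=(1\oplus c)\,\gamma(x)\,(1\oplus c)^{-1}.$$
Write $\Gamma=\Gamma_0|\Gamma|$ and $\gamma=\gamma_0|\gamma|$ as in (O).

Suppose $i$ and $j$ are $*$-homomorphisms with $\Gamma i=j\gamma$. Then $\Gamma'j=i\gamma'$, so $\Gamma'\Gamma i=i\gamma'\gamma$. The holomorphic functional calculus gives $|\Gamma|i=i|\gamma|$, and hence $\Gamma_0i=j\gamma_0$.

This applies to $i(a)=a\oplus0$, $j(y)=y\oplus0$. By (4), it also applies to $i(a)=0\oplus\alpha(a)$, $j(y)=0\oplus\beta(y)$. Consequently $\Gamma_0$ restricts to a bijection $U:A^n\to B^m$ between the lower left corners, and
$$U(\xi a)=U(\xi)\gamma_0(a),\qquad U(\xi)^*U(\xi')=\gamma_0(\xi^*\xi'),\qquad U(\alpha(a)\xi)=\beta(\gamma_0(a))U(\xi).$$
The first identity gives $U(\xi)=u\gamma_0(\xi)$ for some $u\in M_{m,n}(B)$. The second, together with surjectivity of $U$, shows that $u$ is unitary. The third is (1) for $\gamma_0$ and $u$. This proves Theorem B. ∎
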